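# On the slopes of rational points of bounded height

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector bundle on a variety over a number field attaches a lattice to each rational point. For every Fano variety and every vector bundle, we show that the slopes of this lattice agree with the Harder–Narasimhan slopes of the bundle. The exceptions form a thin set together with a set that is smaller, by a power of the height, than Manin's conjecture predicts for all points. This determines Peyre's freeness for almost all points. We also bound the number of rational points on any smooth projective variety by the number of short tangent vectors. The Diophantine input is Vojta's height inequality.

## 1. Introduction

This paper determines the shape of the tangent lattice at a typical rational point of bounded height.

De la Bretèche, Browning and Peyre [BBP] proved Manin's conjecture for a family of Châtelet surfaces. Their argument follows a second height besides the anticanonical one, namely the height of the image in the base of the conic fibration. Peyre [P1, P2] later proposed recording all the heights of a point $x$, together with the slopes of its tangent lattice $T_xX$. These slopes play the role of the splitting type of $f^*T_X$ for a rational curve $f$, and the smallest one measures the *freeness* of $x$.

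The proposal rests on two expectations. Free points should never be much more numerous than Manin's conjecture allows, and almost all points outside the exceptional set should be free. Peyre checked this on examples, including products of projective spaces. Browning and Sawin [BS] showed that points of small freeness are negligible on smooth hypersurfaces whose dimension is exponentially large in the degree. Sawin [Sa] showed that freeness cannot entirely replace the removal of a thin set.

We prove the first expectation for all Fano varieties, up to a factor $B^\varepsilon$. We prove the second with a power saving, in a sharper form that identifies all the slopes of all vector bundles. We do not obtain the asymptotic formula in Manin's conjecture itself, and our constants are not explicit.

The one deep arithmetic input is the truncated height inequality conjectured by Vojta [V1], recalled below as Theorem 2.3. A proof, with a formal verification, was released by OpenAI in 2026; see [E, Appendix A]. We have not checked that proof. A reader who wishes to may take Theorem 2.3 as a hypothesis in all our results.

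Several ideas come from earlier work.

- Silverman [Si] applied Vojta's conjecture to blow-ups to study congruences.
- McKinnon [Mc] used the repulsion of rational points predicted by Vojta's conjecture to count points on K3 surfaces.
- Confining congruent points to subvarieties is the principle of the determinant method [HB].
- Proposition 4.1 is in the spirit of the tautological inequalities of McQuillan and Vojta [V2].

The paper is arranged as follows. Section 2 collects facts about slopes and the two theorems that we import. The results are stated in section 3. Section 4 shows that tangent lattices are generically almost non-negative. Sections 5 and 6 apply this to tuples of congruent points and obtain an upper bound. Section 7 lifts points to Grassmann bundles and proves the main theorem. The last section deduces the consequences for freeness.

**Notation and conventions.** We fix a number field $k$, with absolute values normalised so that the product formula holds. Varieties are integral and defined over $k$. We write $h_D$ for a logarithmic height relative to $k$. The letter $A$ denotes a very ample class on the variety under discussion, normalised so that $h_A\geq1$.

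A subset of $X(k)$ is *thin* if it lies in a finite union of proper closed subsets and of sets $\pi(Z(k))$, where $Z$ is a variety and $\pi:Z\to X$ is generically finite of degree at least $2$. Throughout, $B\geq3$ and $L=\log B$.

## 2. Slopes of lattices and of vector bundles

A *lattice* is a $k$-vector space $E$ of finite dimension $r$, with an $\mathcal O_k$-structure and Hermitian norms at the infinite places. It has a norm at each place, and a degree
$$\deg E=-\sum_v\log\|e_1\wedge\dots\wedge e_r\|_v ,$$
where $e_1,\dots,e_r$ is any basis. Subspaces and quotients carry the induced norms, and the degree is additive.

The *polygon* $P_E:[0,r]\to\mathbf R$ is the least concave function with $P_E(\dim F)\geq\deg F$ for all subspaces $F$. Its slopes are $\mu_1(E)\geq\dots\geq\mu_r(E)$. We also write $\mu_{\max}=\mu_1$ and $\mu_{\min}=\mu_r$. For a linear map $\varphi$ we put $h(\varphi)=\sum_v\log\|\varphi\|_v$. The following facts are standard; see [Bo, §4.1] and [P1].

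**Lemma 2.1.**

(a) *If $P_E$ has a vertex at $s$, there is a unique subspace $E_s$ of dimension $s$ and degree $P_E(s)$. One has $\mu_{\min}(E_s)=\mu_s(E)$ and $\mu_{\max}(E/E_s)=\mu_{s+1}(E)$.*

(b) *Every quotient $Q$ of $E$ satisfies $\deg Q\geq\mu_{\min}(E)\dim Q$. Moreover $\mu_{\max}(E^\vee)=-\mu_{\min}(E)$.*

(c) *If $\varphi:E\to F$ is injective, then*
$$\deg E\leq\deg\varphi(E)+h(\varphi)\dim E\leq\bigl(\mu_{\max}(F)+h(\varphi)\bigr)\dim E .$$

(d) *The largest slope of a direct sum is the largest slope of a summand. Also*
$$\mu_{\max}(\operatorname{Hom}(E,F))\leq\mu_{\max}(F)-\mu_{\min}(E)+O(1),$$
*with a constant depending only on $k$ and the dimensions.*

Every vector bundle $\mathcal E$ on a projective variety will carry an adelic metric, so that its fibre $\mathcal E_x$ at a rational point is a lattice. A morphism of bundles $\varphi$ satisfies $\|\varphi_x\|_v\leq c_v$, with $c_v=1$ for almost all $v$. Thus $h(\varphi_x)\leq O(1)$, and a change of metric alters the slopes by $O(1)$. Since suitable twists of $\mathcal E$ and $\mathcal E^\vee$ are globally generated, we have
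$$\deg\mathcal E_x=h_{\det\mathcal E}(x)+O(1),\qquad |\mu_i(\mathcal E_x)|\ll h_A(x).\tag{2.1}$$

Now let $Z$ be smooth and projective over $\overline k$. A linear form $\alpha$ on $N^1(Z)_{\mathbf R}$ that is non-negative on effective divisors is a movable class [BDPP]. Torsion-free sheaves have Harder–Narasimhan filtrations for the degree $\alpha(\det(\cdot))$. Tensor products of semistable sheaves are semistable modulo torsion [GKP].

**Theorem 2.2** (Campana and Păun [CP, Theorem 1.1]). *A foliation $\mathcal F\subset T_Z$ whose slopes are all positive for some movable class has algebraic leaves.*

Let $\Delta$ be a divisor on a projective variety $V$ over $k$, and fix a model. For $x\notin\Delta$, let $N^{(1)}(\Delta,x)$ be the sum of $\log\mathrm N\mathfrak p$ over the primes $\mathfrak p$ at which $x$ meets $\Delta$. We use the following case of [V1, Conjecture 2.3], whose status was described in the introduction.

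**Theorem 2.3** (Vojta's inequality). *Let $V$ be smooth and projective, let $\Delta$ be a reduced divisor with simple normal crossings, and let $\varepsilon>0$. All $x\in V(k)$ outside a proper closed subset satisfy*
$$h_{K_V+\Delta}(x)\leq N^{(1)}(\Delta,x)+\varepsilon h_A(x)+O(1).$$

## 3. Points of bounded height

Let $X$ be a smooth, projective, geometrically integral variety of dimension $n\geq1$. We use the anticanonical height
$$H(x)=\exp(\deg T_xX).$$

**Hypothesis 3.1.** The class $-K_X$ is big, $H^1(X,\mathcal O_X)=0$, and the effective cone in $\operatorname{Pic}(X)_{\mathbf R}$ is generated by finitely many effective divisors.

This holds for all Fano varieties. It also holds for the Châtelet surfaces of [BBP].

**Notation 3.2.** Assume Hypothesis 3.1, and let $\mathcal C\subset\operatorname{Pic}(X)_{\mathbf R}^\vee$ be the dual of the effective cone. The heights attached to a basis of $\operatorname{Pic}(X)_{\mathbf Q}$ send $x\in X(k)$ to a vector of $\operatorname{Pic}(X)^\vee_{\mathbf R}$. Let $\alpha(x)$ be the nearest point of $\mathcal C$.

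The height of an effective divisor is bounded below off its support. So there is a dense open set $X_0\subset X$ such that, for $x\in X_0(k)$ with $H(x)\leq B$,
$$\alpha(x)(D)=h_D(x)+O_D(1),\qquad h_A(x)\ll L,\qquad\|\alpha(x)\|\ll L.\tag{3.1}$$

Let $\mathcal E$ be a vector bundle of rank $r$ on $X$. For $\alpha\in\mathcal C$ put
$$d_s(\alpha)=\sup\{\alpha(\det\mathcal W):\mathcal W\subset\mathcal E\text{ a coherent subsheaf of rank }s\}.$$
Choose $b$ such that every $\bigwedge^s\mathcal E^\vee\otimes\mathcal O(bA)$ is globally generated. Then $bA-\det\mathcal W$ is effective, so $d_s$ is finite. It is convex and lower semicontinuous on a polyhedral cone, hence continuous [R, Theorem 10.2].

Let $P_\alpha$ be the least concave function with $P_\alpha(s)\geq d_s(\alpha)$ for $0\leq s\leq r$. This is the Harder–Narasimhan polygon of $\mathcal E$ for $\alpha$. We denote its slopes by $\mu_i(\mathcal E,\alpha)$.

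Our main result is the following.

**Theorem 3.3.** *Let $X$ satisfy Hypothesis 3.1, let $\mathcal E$ be any vector bundle on $X$, and let $0<\delta\leq1$. There are a thin set $\Omega\subset X(k)$ and $\eta>0$ such that*
$$\#\Bigl\{x\in X(k)\setminus\Omega:\ H(x)\leq B,\ \max_i\bigl|\mu_i(\mathcal E_x)-\mu_i(\mathcal E,\alpha(x))\bigr|>\delta\log B\Bigr\}\ll B^{1-\eta}.$$
*If $\operatorname{Pic}(X)$ has rank one, we may take $\eta=c\delta$, where $c>0$ depends only on $X$ and $\mathcal E$.*

The proof uses an arithmetic form of the inequality $\dim_f\operatorname{Hom}(C,X)\leq h^0(C,f^*T_X)$. Put
$$\theta(x)=\exp\Bigl(\sum_{i=1}^n\max\{0,\mu_i(T_xX)\}\Bigr).$$
Up to bounded factors, this is the number of integral vectors in the unit ball of $T_xX$. Let
$$N(B,T)=\#\{x\in X(k):h_A(x)\leq\log B,\ \theta(x)\leq T\}.$$

**Theorem 3.4.** *For every smooth projective variety $X$ and every $\varepsilon>0$, one has $N(B,T)\ll TB^\varepsilon$, uniformly for $T\geq1$.*

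Here no hypothesis is made on the geometry of $X$, and no point is removed.

Following [P1], the *freeness* of a point with $H(x)>1$ is
$$l(x)=\max\Bigl\{0,\frac{n\,\mu_{\min}(T_xX)}{\log H(x)}\Bigr\}\in[0,1].$$
We put $l(x)=0$ if $H(x)\leq1$. For non-zero $\alpha\in\mathcal C$, its geometric counterpart is
$$\lambda(\alpha)=\frac{n\,\mu_n(T_X,\alpha)}{\alpha(-K_X)}.$$

**Corollary 3.5.** *Let $X$ be a Fano variety.*

(a) *There are $O(B^{1+\varepsilon})$ points of $X(k)$ with $H(x)\leq B$ and $l(x)>0$.*

(b) *For each $\delta>0$ there are a thin set $\Omega$ and $\eta>0$ such that $|l(x)-\lambda(\alpha(x))|\leq\delta$ for all but $O(B^{1-\eta})$ of the points $x\notin\Omega$ with $H(x)\leq B$. The function $\lambda$ is positive on the interior of $\mathcal C$.*

(c) *Suppose that $\operatorname{Pic}(X)$ has rank one and that $T_X$ is semistable. Let $0<\delta\leq 1$. Outside a thin set, only $O(B^{1-c\delta})$ points with $H(x)\leq B$ have $l(x)<1-\delta$.*

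**Remarks 3.6.**

(i) Part (c) covers all smooth Fano hypersurfaces of dimension at least $3$, since their tangent bundles are stable [PW]. The theorem of [BS] requires more than $3(d-1)2^{d-1}$ variables in degree $d$. It treats freeness below an explicit constant smaller than $1$.

(ii) If rational points are equidistributed, then thin sets have density zero [BL]. Whenever Manin's conjecture holds in that strong form, Theorem 3.3 therefore describes $100\%$ of the points.

(iii) The thin set cannot be replaced by a closed set. Take a smooth intersection of two quadrics in $\mathbf P^5$ whose rational lines have dense union. Its tangent bundle is stable. However, each line carries $\gg B$ points and has a normal bundle of degree $0$, so the freeness of these points tends to $0$.

(iv) Let $\pi:S\to\mathbf P^1$ be one of the surfaces of [BBP], with fibre class $F$, and put $\tau=h_F(x)/\log H(x)$. The kernel of $d\pi$ has class $-K_S-2F$. Every other saturated subsheaf of rank one in $T_S$ embeds in $\mathcal O(2F)$. When $\tau\leq1/4$ the two slopes are therefore proportional to $(1-2\tau,2\tau)$. In this range $l(x)=4\tau+O(\delta)$, apart from a thin set and $O(B^{1-\eta})$ points.

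## 4. Positivity of the tangent lattice

A sequence of rational points on a variety is *generic* if each proper closed subset contains only finitely many of its terms. Since $k$ is countable, every dense set of points contains a generic sequence. Every sequence has a subsequence that is generic in some irreducible closed subset.

We shall also use the following fact. Under a dominant rational map, an ample height on the target is bounded by a multiple of an ample height on the source, on a dense open set.

**Proposition 4.1.** *Let $W$ be a smooth projective variety of positive dimension, and let $\varepsilon>0$. There is a dense open set $U\subset W$ such that*
$$\mu_{\min}(T_wW)\geq-\varepsilon h_A(w)\qquad(w\in U(k)).$$

*Proof.* Suppose not. By Lemma 2.1(b) there are a generic sequence $(w_j)$ and subspaces $V_j\subset\Omega_{W,w_j}$ such that
$$\deg V_j\geq\varepsilon h_j,\qquad\text{where } h_j=h_A(w_j)\to\infty .$$
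We pass to subsequences freely, and assume that all the $V_j$ have the same dimension $s$.

*A subsheaf of positive degree.* Let $\mathcal S$ be the tautological subbundle on the Grassmann bundle $\operatorname{Gr}(s,\Omega_W)$. The class $mA-\det\mathcal S$ is ample for large $m$. So the points $(w_j,V_j)$ have height $O(h_j)$.

We may assume that these points are generic in a closed subvariety, which necessarily dominates $W$. Let $Z$ be a resolution of that subvariety, and let $z_j\in Z(k)$ be the lifts. Then $Z$ is geometrically integral, and all heights of $z_j$ are $O(h_j)$. The map $Z\to W$ is generically smooth, so the pull-back $\mathcal V$ of $\mathcal S$ is a subsheaf of $\Omega_Z$.

Numerically trivial divisors have height $o(h_j)$ at $z_j$. We may therefore assume that
$$\alpha(D)=\lim_j h_D(z_j)/h_j$$
exists and defines a linear form on $N^1(Z_{\overline k})_{\mathbf R}$. This form is movable because the sequence is generic. It is Galois invariant because the points are rational. By construction $\alpha(\det\mathcal V)\geq\varepsilon$.

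*A fibration.* Let $\mathcal F\subset T_Z$ be the part of the Harder–Narasimhan filtration with positive slopes. It is defined over $k$, by uniqueness. Put $\mathcal N=(T_Z/\mathcal F)^\vee\subset\Omega_Z$.

The slopes of $\mathcal N$ are non-negative, and those of $\Omega_Z/\mathcal N$ are negative. Hence $\mathcal N$ has the largest degree among the subsheaves of $\Omega_Z$, and
$$\alpha(\det\mathcal N)\geq\varepsilon.\tag{4.1}$$
In particular $d=\operatorname{rk}\mathcal N$ is positive.

The slopes of $\bigwedge^2\mathcal F$ modulo torsion are positive, so the Lie bracket $\bigwedge^2\mathcal F\to T_Z/\mathcal F$ vanishes. Thus $\mathcal F$ is a foliation. Its leaves are algebraic by Theorem 2.2, or trivially if $\mathcal F=0$. Its field of first integrals gives a dominant rational map $Z\dashrightarrow V$ over $k$, with $\dim V=d$. At the generic point, $\mathcal N$ is the pull-back of $\Omega_V$.

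By flattening the graph, resolving the base and normalising, we obtain morphisms
$$Z\xleftarrow{\ \sigma\ }Z'\xrightarrow{\ f\ }V .$$
Here $\sigma$ is birational, $Z'$ is normal and projective, $V$ is smooth and projective, and $f$ is equidimensional. Every prime divisor $D$ of $Z'$ either dominates $V$ or maps onto a prime divisor of $V$. In the second case, let $m_D$ be its multiplicity in the pull-back of that divisor. In the first case, put $m_D=1$.

Choose a reduced divisor $\Delta\subset V$ containing the images of the finitely many $D$ with $m_D>1$. We may assume that $\Delta$ has simple normal crossings. To arrange this, blow up $V$ inside $\Delta$, pull back the flat model and normalise again.

*Applying Vojta's inequality.* The line bundles $\sigma^*\det\mathcal N$ and $f^*\omega_V$ span the same line of rational $d$-forms on $Z'$. Write a local generator of the first as $u$ times a local generator of the second. The functions $u$ define a Cartier divisor of class $f^*K_V-\sigma^*\det\mathcal N$.

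At the generic point of a prime divisor $D$, the first generator is a regular form. The second vanishes there to order exactly $m_D-1$. Therefore $\operatorname{ord}_D(u)\geq1-m_D$. It follows that
$$M=f^*\Delta+\operatorname{div}(u)$$
is an effective Cartier divisor whose support contains $f^{-1}(\Delta)$.

Lift $z_j$ to $z'_j\in Z'(k)$ and put $v_j=f(z'_j)$. Apart from finitely many fixed primes, $z'_j$ meets $M$ at every prime at which $v_j$ meets $\Delta$. Hence
$$N^{(1)}(\Delta,v_j)\leq h_M(z'_j)+O(1)=h_{K_V+\Delta}(v_j)-h_{\det\mathcal N}(z_j)+O(1).$$
The sequence $(v_j)$ is generic and has height $O(h_j)$. Theorem 2.3 now gives $h_{\det\mathcal N}(z_j)\leq o(h_j)$, which contradicts (4.1). ∎

**Corollary 4.2.** *Let $P$ be a projective variety and let $\varepsilon>0$. There is a partition of $P$ into finitely many locally closed smooth subvarieties $U$ with the following properties. Each inclusion $U\subset P$ extends to a morphism $W\to P$, where $W$ is a smooth projective compactification of $U$. For $w\in U(k)$, an ample height on $W$ is $O(h_A(w))$, and every slope of $T_wW$ is at least $-\varepsilon h_A(w)$. Here $h_A$ is the height on $P$.*

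*Given a morphism $P\to X$, we may also require that every stratum dominating $X$ be smooth over $X$.*

*Proof.* Apply Proposition 4.1 to a resolution of $P$, and shrink the open set until the other properties hold. Continue by Noetherian induction on the complement. ∎

## 5. Congruent points

In this section and the next, $X$ is any smooth projective variety of dimension $n\geq 1$, embedded in $\mathbf P^N$ by $A$. We fix $0<\varepsilon\leq1$. By (2.1), there is $c_0$ such that
$$|\mu_i(T_xX)|\leq c_0L\quad\text{whenever } h_A(x)\leq L.$$

Let $X^\circ=X\cap\mathbf A^N$ be a standard affine chart, and let $\ell\geq1$. Embed $G=(X^\circ)^{\ell+1}\times\mathbf G_m$ in $X^{\ell+1}\times\mathbf P^1\times(\mathbf P^N)^\ell$ by
$$(x_0,\dots,x_\ell,q)\longmapsto(x_0,\dots,x_\ell,q,w_1,\dots,w_\ell),\qquad w_i=\frac{x_i-x_0}{q}\in\mathbf A^N .$$
Let $P$ be the closure of the image. We consider points $z\in G(k)$ satisfying
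$$h_A(x_i)\leq L,\qquad h(q)\leq2(c_0+2)L,\tag{5.1}$$
where $h(q)$ is the usual height. Their height on $P$ is $O_\ell(L)$. By Corollary 4.2 we may fix a stratification of $P$ such that
$$\mu_{\min}(T_zW)\geq-\varepsilon L/4\tag{5.2}$$
for all these points. Here $W$ compactifies the stratum containing $z$.

Now let $\mathfrak p=(\varpi)$ be a principal prime of large norm $p$. By the unit theorem we may take $h(\varpi)\leq2\log p$. It will matter that the stratification does not depend on $\mathfrak p$.

**Lemma 5.1.** *There is a constant $c_1$, independent of $\ell$ and $\mathfrak p$, such that the following holds for all sufficiently large $B$. Let $s\geq0$ be an integer with $s\log p\leq(c_0+2)L$. Let $x_0,\dots,x_\ell\in X^\circ(k)$ be $\mathfrak p$-integral points, congruent modulo $\mathfrak p^s$, with $h_A(x_i)\leq L$. Suppose that each $T_{x_i}X$ has at most $m$ slopes that are at least $s\log p-\varepsilon L$.*

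*Then the stratum containing $z=(x_0,\dots,x_\ell,\varpi^s)$ has dimension at most $\ell m+c_1$.*

*Proof.* Put $q=\varpi^s$, so that (5.1) holds. In this proof, terms $O(1)$ may depend on $\ell$ and $\mathfrak p$. Let $M=T_zW$ and
$$K=\ker\bigl(M\to T_{x_0}X\oplus T_q\mathbf P^1\bigr).$$
Then $\dim M/K\leq n+1$. By Lemma 2.1(c) and (5.1),
$$\deg(M/K)\leq c_2L+O(1),\tag{5.3}$$
where $c_2$ depends only on $n$ and $c_0$.

The differential $\varphi:K\to\bigoplus_{i=1}^\ell T_{x_i}X$ is injective, since the stratum is locally closed in $G$ near $z$. Its norms are bounded at all places, as in section 2.

At $\mathfrak p$ we can say more. On $K$ one has $dx_i=q\,dw_i$ in affine coordinates. The points $x_i$ and $w_i$ are $\mathfrak p$-integral. At such points, the standard $\mathfrak p$-adic norm on $T\mathbf P^N$ is the maximum norm of the affine coordinates. Since $w_i:W\to\mathbf P^N$ is a morphism, we get $\|\varphi\|_{\mathfrak p}\ll|q|_{\mathfrak p}$. Thus
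$$h(\varphi)\leq-s\log p+O(1).$$

By Lemma 2.1(a) there are subspaces $V_i\subset T_{x_i}X$ of dimension at most $m$ such that all slopes of $T_{x_i}X/V_i$ are below $s\log p-\varepsilon L$. Put
$$K'=\varphi^{-1}\Bigl(\bigoplus V_i\Bigr),\qquad e=\dim K/K'.$$
Then $\dim K'\leq\ell m$, and $K/K'$ injects into $\bigoplus T_{x_i}X/V_i$. Lemma 2.1(c) and (d) give
$$\deg(K/K')\leq-e\varepsilon L+O(1).$$
In the other direction, (5.2) and (5.3) give
$$\deg(K/K')=\deg(M/K')-\deg(M/K)\geq-(e+n+1)\varepsilon L/4-c_2L-O(1).$$
For large $B$ it follows that $e\leq2(c_2+n+1)/\varepsilon$. Finally $\dim M\leq\ell m+e+n+1$. ∎

The *degree* of a closed subset of $\mathbf P^N$ means the sum of the degrees of its components.

**Lemma 5.2.** *Let $\Lambda$ be a $k$-scheme of finite type, let $\mathcal Z\subset\Lambda\times X^\ell$ be closed, and let $m\geq0$. There is a constant $D$ with the following property. Suppose that $t\in\Lambda(k)$ and $\Sigma\subset X(k)$ satisfy*
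$$\Sigma^\ell\subset\mathcal Z_t,\qquad\dim\mathcal Z_t<\ell(m+1).$$
*Then $\Sigma$ lies in a closed subset of $X$ of dimension at most $m$ and degree at most $D$.*

*Proof.* We argue by induction on $\ell$. The fibres of a closed subset of $\Lambda\times X$ have bounded degree, which settles the case $\ell=1$. For $\ell>1$, the set
$$\mathcal Z'=\{(t,x)\in\Lambda\times X:\dim\mathcal Z_{t,x}\geq(\ell-1)(m+1)\}$$
is closed. Our assumption gives $\dim\mathcal Z'_t\leq m$. If $\Sigma\subset\mathcal Z'_t$, we are done.

Otherwise choose $x\in\Sigma\setminus\mathcal Z'_t$. Then $\Sigma^{\ell-1}\subset\mathcal Z_{t,x}$, and this set has dimension less than $(\ell-1)(m+1)$. The induction hypothesis applies with parameter space $\Lambda\times X$. ∎

## 6. Estimating $N(B,T)$: an upper bound

We now prove Theorem 3.4. By Northcott's theorem we may assume that $B$ is large. Fix $\ell>c_1$.

For each chart and each $m\in\{0,\dots,n\}$, we apply Lemma 5.2 with $\Lambda=X^\circ\times\mathbf G_m$, whose coordinates are $(x_0,q)$. For $\mathcal Z$ we take the closure of the part of $G$ covered by strata of dimension at most $\ell m+c_1$. Then $\dim\mathcal Z<\ell(m+1)$.

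Let $D\geq1$ be the largest of the resulting constants. It does not depend on $\mathfrak p$. We now choose $\mathfrak p$ so that
$$(c_0+2)\log D\leq\varepsilon\log p.\tag{6.1}$$

Every rational point is $\mathfrak p$-integral in some standard chart. Sort the points counted by $N(B,T)$ according to such a chart and to the integers $\nu_i=\lceil\mu_i(T_xX)\rceil$. There are $O(L^n)$ types. Fix one non-empty type. It satisfies
$$\sum_i\max(0,\nu_i)\leq\log T+n.$$
Put
$$m(s)=\#\{i:\nu_i\geq s\log p-\varepsilon L\},$$
and let $s_0$ be the least $s\geq0$ with $m(s)=0$. For large $B$ we have $s_0\log p\leq(c_0+2)L$.

Let $s\leq s_0$, and let $\Sigma$ be the set of points of our type in one residue class modulo $\mathfrak p^s$. Suppose that $x_0\in\Sigma$. By Lemmas 5.1 and 5.2, $\Sigma$ lies in a closed set $V$ of dimension at most $m(s)$ and degree at most $D$.

The same bounds hold for the affine set $\varpi^{-s}(V\cap\mathbf A^N-x_0)$. They also hold for the special fibre of its flat closure at $\mathfrak p$. That fibre therefore has at most $Dp^{m(s)}$ points in $\mathbf F_{\mathfrak p}^N$. Hence $\Sigma$ meets at most $Dp^{m(s)}$ classes modulo $\mathfrak p^{s+1}$. When $s=s_0$, the set $\Sigma$ itself has at most $D$ elements.

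The number of points of our type is consequently at most
$$D^{s_0+1}\prod_{s<s_0}p^{m(s)}.$$
By (6.1), $D^{s_0}\leq B^\varepsilon$. Counting the contribution of each index $i$ separately gives
$$\sum_{s<s_0}m(s)\log p\leq\sum_{i=1}^n\bigl(\max(0,\nu_i)+\varepsilon L+\log p\bigr)\leq\log T+n\varepsilon L+O(1).$$
Thus $N(B,T)\ll L^nTB^{(n+1)\varepsilon}$. Since $\varepsilon$ is arbitrary, Theorem 3.4 follows. ∎

We shall use the theorem in the following form.

**Corollary 6.1.** *Let $W$ be smooth and projective of dimension $d$. Let $t\geq0$ and $\varepsilon,C>0$. The number of $w\in W(k)$ with*
$$h_A(w)\leq CL,\qquad\mu_{\min}(T_wW)\geq-\varepsilon L,\qquad\deg T_wW\leq tL+C$$
*is $O(B^{t+(d+1)\varepsilon})$.*

*Proof.* These points satisfy $\theta(w)\ll B^{t+d\varepsilon}$. ∎

In particular, Proposition 4.1 and (3.1) give the following under Hypothesis 3.1:
$$\text{outside a proper closed subset, only }O(B^{3/4})\text{ points have }H(x)\leq B^{1/2}.\tag{6.2}$$

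## 7. Lifting to Grassmann bundles

We turn to Theorem 3.3. Write $P_x$ for the polygon of $\mathcal E_x$. After halving $\delta$, it is enough to prove that
$$|P_x-P_{\alpha(x)}|\leq\delta L\tag{7.1}$$
for all but $O(B^{1-\eta})$ of the points $x\notin\Omega$ with $H(x)\leq B$.

To *discard* a thin set means to add it to $\Omega$. We do so finitely many times, independently of $B$, beginning with the complement of $X_0$. We may assume that $B$ is large.

### 7.1. The lower bound

The functions $d_s$ are continuous and homogeneous. So, for any $\delta'>0$, compactness gives a finite set of saturated subsheaves $\mathcal W\subset\mathcal E$ such that
$$\max_{\operatorname{rk}\mathcal W=s}\alpha(\det\mathcal W)\geq d_s(\alpha)-\delta'\|\alpha\|\qquad(\alpha\in\mathcal C,\ 0\leq s\leq r).$$
Discard the points at which one of these is not a subbundle. At any other point, the morphism $\det\mathcal W\to\bigwedge^s\mathcal E$ shows that the subspace $\mathcal W_x\subset\mathcal E_x$ has degree at least $h_{\det\mathcal W}(x)-O(1)$. For small $\delta'$, (3.1) then gives
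$$P_x\geq P_{\alpha(x)}-\delta L.$$

### 7.2. Sharp vertices

Put $\gamma=\delta/(2r^2)$. Call $s\in\{1,\dots,r-1\}$ *sharp* for $x$ if
$$\mu_s(\mathcal E_x)-\mu_{s+1}(\mathcal E_x)\geq\gamma L.$$

**Proposition 7.1.** *Fix $s$. Apart from a thin set and $O(B^{1-\eta})$ points, every $x$ with $H(x)\leq B$ for which $s$ is sharp satisfies*
$$P_x(s)\leq d_s(\alpha(x))+\delta L/4+O(1).\tag{7.2}$$
*In Picard rank one we may take $\eta=c\delta$.*

This implies the upper bound in (7.1). Indeed, (7.2) also holds at $s=0$ and $s=r$. Cut $[0,r]$ at the sharp indices. On each piece the slopes of $P_x$ vary by at most $r\gamma L$, so $P_x$ exceeds its chord by at most $r^2\gamma L=\delta L/2$. By (7.2) and concavity, the chord lies below $P_{\alpha(x)}+\delta L/4+O(1)$.

*Proof of Proposition 7.1.* Let $Y=\operatorname{Gr}(s,\mathcal E)$, with tautological subbundle $\mathcal S$. If $s$ is sharp for $x$, Lemma 2.1(a) gives a subspace $E_s\subset\mathcal E_x$. It defines a lift $y\in Y(k)$ of $x$, with
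$$h_{\det\mathcal S}(y)=P_x(s)+O(1).$$
By (2.1) and (3.1), an ample height of $y$ is $O(L)$. Since $T_{Y/X,y}=\operatorname{Hom}(E_s,\mathcal E_x/E_s)$, Lemma 2.1(a) and (d) give
$$\mu_{\max}(T_{Y/X,y})\leq-\gamma L+O(1).\tag{7.3}$$

Stratify $Y$ by Corollary 4.2 so that all our lifts satisfy
$$\mu_{\min}(T_yW)\geq-\varepsilon L,\qquad\varepsilon=\frac{\gamma}{2(\dim Y+1)}.$$
There are three kinds of strata $U\subset W$.

*First case: $U\to X$ is not dominant, or is generically finite of degree at least $2$.* The image of $U(k)$ is thin, and we discard it.

*Second case: $U\to X$ is smooth of positive relative dimension.* The kernel $K$ of $T_yW\to T_xX$ is non-zero and injects into $T_{Y/X,y}$. By (7.3) and Lemma 2.1(c),
$$\deg K\leq-\gamma L+O(1).$$
The map $T_yW/K\to T_xX$ is bijective, so $\deg(T_yW/K)\leq\log H(x)+O(1)$. Adding these bounds gives
$$\deg T_yW\leq(1-\gamma)L+O(1).$$
By Corollary 6.1, such a stratum contains $O(B^{1-\gamma/2})$ of our lifts.

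*Third case: $\sigma:W\to X$ is birational.* The bundle $\mathcal S$ determines a saturated subsheaf $\mathcal W\subset\mathcal E$ of rank $s$. On $W$ we have
$$\det\mathcal S=\sigma^*\det\mathcal W+E,\qquad K_W=\sigma^*K_X+R.$$
Here $E$ is the divisor of zeros of $\sigma^*\det\mathcal W\to\sigma^*\bigwedge^s\mathcal E$. It is effective and exceptional. The divisor $R$ is effective and contains every exceptional divisor. Hence $E\leq\kappa R$ for some $\kappa\geq0$.

Discard the image of the support of $R$. Then
$$P_x(s)\leq\alpha(x)(\det\mathcal W)+\kappa h_R(y)+O(1).\tag{7.4}$$

Let $0<\rho<1$. The lifts with $h_R(y)\geq\rho L$ satisfy
$$\deg T_yW=\log H(x)-h_R(y)+O(1)\leq(1-\rho)L+O(1).$$
Apply Proposition 4.1 to $W$ once more, so that $\mu_{\min}(T_yW)\geq-\rho L/(2n+2)$ on a dense open set. Since $\sigma$ is birational, the complement has non-dense image in $X$, which we discard. By Corollary 6.1, only $O(B^{1-\rho/2})$ of the remaining lifts have $h_R(y)\geq\rho L$.

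For all the other lifts, (7.4) implies (7.2), provided that $\kappa\rho\leq\delta/4$. There are finitely many strata, so this proves the first assertion.

*Picard rank one.* It remains to show that in the third case we can take $\rho\gg\delta$, with a constant independent of the stratum. By (6.2) we may assume that $H(x)\geq B^{1/2}$. Then $a=\alpha(x)(A)$ satisfies $a\asymp L$.

With $b$ as in Notation 3.2, write $bA-\det\mathcal W=eA$ in $\operatorname{Pic}(X)_{\mathbf R}$, where $e\geq0$. Compose $\det\mathcal W\to\bigwedge^s\mathcal E$ with a general map to $\mathcal O(bA)$. This gives an effective divisor $\Gamma$ of class $eA$ with $\sigma^*\Gamma\geq E$.

The multiplicity of $\Gamma$ at any point is at most $eA^n$. By [La, Proposition 9.5.13], its order along an exceptional divisor of discrepancy $j\geq1$ is at most $eA^n(j+1)\leq2eA^nj$. We may therefore take $\kappa=2eA^n$.

Suppose that $h_R(y)<\rho L$. Then (7.4) gives
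$$P_x(s)\leq ba-(1-C\rho)\,ea+O(1),$$
where $C$ depends only on $X$. By the definition of $d_s$ we have $ea\geq ba-d_s(\alpha(x))$. If $C\rho\leq1$, it follows that
$$P_x(s)\leq d_s(\alpha(x))+C\rho\bigl(ba-d_s(\alpha(x))\bigr)+O(1).$$
The expression in the large brackets is $O(L)$, with a constant depending only on $X$ and $\mathcal E$. So (7.2) holds when $\rho$ is a fixed small multiple of $\delta$. We may then take $\eta=\min(\gamma/2,\rho/2,1/4)$. ∎

This completes the proof of Theorem 3.3.

## 8. Back to freeness

We deduce Corollary 3.5. If $l(x)>0$, all the slopes of $T_xX$ are positive, so $\theta(x)=H(x)$. Since $-K_X$ is ample, part (a) follows from Theorem 3.4.

We next show that $\lambda$ is positive on the interior of $\mathcal C$. The function $\alpha\mapsto\mu_n(T_X,\alpha)$ is the infimum of $\alpha(\det\mathcal Q)/\operatorname{rk}\mathcal Q$ over the non-zero torsion-free quotients $\mathcal Q$ of $T_X$. It is therefore concave and homogeneous.

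Ou [O] proved that, when $-K_X$ is nef, every such quotient has non-negative degree on every movable class. Each $\alpha\in\mathcal C$ extends to a Galois invariant movable class on $X_{\overline k}$. So the function is non-negative on $\mathcal C$.

The variety $X_{\overline k}$ is rationally connected. Let $\beta\in\mathcal C$ be the class of a very free rational curve on it. A general deformation of this curve avoids any given set of codimension two. Hence $\beta(\det\mathcal Q)\geq\operatorname{rk}\mathcal Q$ for every $\mathcal Q$, and $\mu_n(T_X,\beta)\geq1$.

Any interior point of $\mathcal C$ has the form $t\beta+\alpha'$, with $t>0$ and $\alpha'\in\mathcal C$. Concavity shows that $\lambda$ is positive there.

By (6.2) we may restrict to points with $\log H(x)\geq L/2$. For these points $\alpha(x)(-K_X)=\log H(x)+O(1)$. Apply Theorem 3.3 to $\mathcal E=T_X$ and divide by $\log H(x)$. Outside the exceptional sets of that theorem, we obtain
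$$|l(x)-\lambda(\alpha(x))|\leq2n\delta+O(1/L).$$
Rescaling $\delta$ proves (b). In case (c) we have $\lambda=1$, and the last assertion of Theorem 3.3 gives the stated exponent. ∎

## References

[BBP] R. de la Bretèche, T. D. Browning and E. Peyre, *On Manin's conjecture for a family of Châtelet surfaces*, Ann. of Math. **175** (2012).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun and T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013).

[BL] T. D. Browning and D. Loughran, *Sieving rational points on varieties*, Trans. Amer. Math. Soc. **371** (2019).

[Bo] J.-B. Bost, *Algebraic leaves of algebraic foliations over number fields*, Publ. Math. IHÉS **93** (2001).

[BS] T. D. Browning and W. Sawin, *Free rational points on smooth hypersurfaces*, Comment. Math. Helv. **95** (2020).

[CP] F. Campana and M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS **129** (2019).

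[E] *Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces*, arXiv:2612.37749.

[GKP] D. Greb, S. Kebekus and T. Peternell, *Movable curves and semistable sheaves*, Int. Math. Res. Not. (2016).

[HB] D. R. Heath-Brown, *The density of rational points on curves and surfaces*, Ann. of Math. **155** (2002).

[La] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.

[Mc] D. McKinnon, *Vojta's conjecture implies the Batyrev–Manin conjecture for K3 surfaces*, Bull. Lond. Math. Soc. **43** (2011).

[O] W. Ou, *On generic nefness of tangent sheaves*, Math. Z. **304** (2023).

[P1] E. Peyre, *Liberté et accumulation*, Doc. Math. **22** (2017).

[P2] E. Peyre, *Beyond heights: slopes and distribution of rational points*, Lecture Notes in Math. **2276**, Springer, 2021.

[PW] T. Peternell and J. Wiśniewski, *On stability of tangent bundles of Fano manifolds with $b_2=1$*, J. Algebraic Geom. **4** (1995).

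[R] R. T. Rockafellar, *Convex analysis*, Princeton University Press, 1970.

[Sa] W. Sawin, *Freeness alone is insufficient for Manin–Peyre*, arXiv:2001.06078.

[Si] J. H. Silverman, *Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups*, Monatsh. Math. **145** (2005).

[V1] P. Vojta, *A more general abc conjecture*, Int. Math. Res. Not. (1998).

[V2] P. Vojta, *Diophantine approximation and Nevanlinna theory*, Lecture Notes in Math. **2009**, Springer, 2011.
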